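\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\peta}{P_{\eta}}
\newcommand{\xieta}{\Xi_{\eta}}

\begin{document}

\title{Spin Verlinde numbers and regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Verlinde formula presents the dimension of a space of generalised theta
functions as a sum of powers of products of sines, and gives little hint of
which integer will result. For the group $\spin_m$ at level 2, Oxbury
\cite{O1}, \cite{O2} discovered that the answer is governed by the Prym
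varieties of the curve. The Verlinde number splits into two parts. Their sum
counts the {\it even} theta functions of level $m$ on the Jacobian and all the
Pryms, and their difference counts the {\it odd} ones. This is the central
theorem of \cite{O2}, restated below as theorem \ref{numer}. The same paper
constructs linear maps between the spaces concerned, which we shall not
discuss; Pauly and Ramanan \cite{PR} later showed, using the equality of
dimensions, that these are isomorphisms.

The purpose of this note is to give a short proof of the theorem, for all
$m\geq 5$ and for both parities of $m$ at once. The difficulty lies in
evaluating the products of sines. We read each of them as the product of the
lengths of the {\it non-vertical} chords joining $m$ points of the unit circle.
At level 2 these points are always all but two of the roots of
$$
(z^m\mp 1)(z^2-1).
$$
Among those roots, the non-vertical chords issuing from any one have product
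$m$, $2m$ or $4$, as one sees by differentiating. Since a chord has two ends,
these three numbers determine every term of the Verlinde sum.

The values of the terms are well known. They amount to the quantum dimensions
of $\mathfrak{so}_m$ at level 2 (see \cite{G}, \cite{RW}), and two methods of
computing them are closest to ours. The first is to manipulate the products
directly, counting how often each sine occurs. This is done for odd $m$ in
\cite{O1} and, by a separate calculation resting on a list of trigonometric
identities, for even $m$ in \cite{O2}; see also \cite{OW} and \cite{B2}. The
second is to write the products as determinants and then invert suitable
matrices of sines or cosines. This is done for even $m$ by Cuntz and Goff
\cite{CG}, and is a case of the use of Jacobi's theorem on minors in level-rank
duality, for which see \cite{MNRS} and, recently, \cite[appendix C]{S}. The
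argument given here needs no count of the sines, no determinant and no
orthogonality relation, and one lemma covers every case.

Several of its ingredients are borrowed. The coordinates on the set of weights,
and the reflection of their end-points, come from \cite{OW}. Writing a product
as a larger one divided by the contribution of a deleted point is a step in
\cite{O2}, used there for the integral weights of $\spin_{2n}$. That the chords
from one vertex of a regular $m$-gon have product $m$ is classical (see
\cite{BW}), and the analogous description of the $SL_n$ formula by subsets of a
polygon is familiar from Zagier's form of it \cite[corollary 8.6]{BL}. What
appears to be new is lemma \ref{chords}, together with the observation that it
evaluates all the terms.

Section \ref{vformula} computes the Verlinde numbers and section
\ref{numerology} compares them with the Prym varieties. The last subsection,
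which is not needed for the theorem, translates the result into a statement
about moduli spaces.

\section{The Verlinde formula}
\label{vformula}

We fix integers $m\geq 5$ and $g\geq 2$, and write
$$
n=[m/2],\qquad e=\gcd(m,2);
\qquad\hbox{thus}\quad m+e=2n+2,\quad 2^e=2e.
$$

\subsection{Preliminaries}

Let $\pp$ be the collection of sets $U=\{u_1<\cdots<u_n\}$, contained in $\z$
or in $\frac12+\z$, such that
$$
u_{n-1}+u_n<m
\qquad\hbox{and}\qquad
\begin{cases}
u_1+u_2>0&\hbox{if $m$ is even,}\\
u_1>0&\hbox{if $m$ is odd.}
\end{cases}
$$
Let $\pp^+$ and $\pp^-$ consist of the integral and the half-integral sets
respectively. With $f(x)=4\sin^2(\pi x/m)$, put
$$
D(U)=\prod_{j<k}f(u_j-u_k)f(u_j+u_k)\times
\begin{cases}
1&\hbox{if $m$ is even,}\\
\prod_j f(u_j)&\hbox{if $m$ is odd.}
\end{cases}
$$
As in \cite{O2}, the level 2 Verlinde number is
$N_2(\spin_m)=N_2^++N_2^-$, where
\begin{equation}
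\label{defN}
N_2^{\pm}=\sum_{U\in\pp^{\pm}}\Bigl(\frac{4m^n}{D(U)}\Bigr)^{g-1}.
\end{equation}
(For $m=6$ this is the formula for $SL_4$, in the coordinates of $D_3=A_3$.)
We call $U$ a {\it tensor} set if it lies in $\frac m2+\z$, and a {\it spinor}
set otherwise. So the tensor sets make up $\pp^+$ for even $m$, and $\pp^-$ for
odd $m$.

By a {\it configuration} we mean a finite family of points of the unit circle,
with repetitions allowed; the signs $+$ and $-$ will denote adjoining and
deleting members. To a set $U$ we attach the configuration $Z(U)$ made up of
the pairs
$$
z_j,\ \bar z_j,\qquad\hbox{where}\quad z_j=\exp(2\pi i u_j/m),
$$
together with one extra point $1$ if $m$ is odd.

As $u$ runs through the coset of $\z$ containing $U$, the point
$\exp(2\pi iu/m)$ runs through a regular $m$-gon $R=\{z^m=\varepsilon\}$, where
$\varepsilon=\pm1$. In the tensor case the real vertices of $R$ are $-1$ and,
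for even $m$, also $1$. In the spinor case $R$ has the single real vertex $1$
for odd $m$, and none for even $m$. In either case we put
$$
Y=R+\{1,-1\}.
$$

\begin{lemm}
\label{list}
{\rm (i)} There are $2e$ spinor sets, and each has $Z(U)=Y-\{1,-1\}$.

{\rm (ii)} Each tensor set has $Z(U)=Y-\{a,\bar a\}$ for some $a\in R$. The
point $a$ is real for $2e$ of these sets, and non-real for the remaining
$(m-e)/2$.
\end{lemm}

\begin{proof}
Let $I=[0,\frac m2]$ for even $m$ and $I=(0,\frac m2]$ for odd $m$. By the
{\it ends} of $I$ we mean the $e$ end-points which belong to it. Replace $u_n$
by $\min(u_n,m-u_n)$ and, if $m$ is even, $u_1$ by $|u_1|$. This changes neither
$Z(U)$ nor the coset, and the inequalities defining $\pp$ say exactly that the
new sequence is strictly increasing and lies in $I$. We thus obtain every
$n$-element subset of the intersection $X$ of $I$ with the coset. A subset
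missing $s$ of the ends is obtained $2^s$ times, once for each choice of
reflections in those ends.

In the spinor case $X$ has $n$ elements and misses all $e$ ends, and $Z(X)=R$.
This gives (i). In the tensor case $X$ has $n+1$ elements and contains the
ends, and $Z(X)=Y$. Omitting an element of $X$ deletes a pair $a,\bar a$, with
$a$ real exactly when that element is an end. Each of the $e$ ends accounts for
two sets $U$, and each of the other $n+1-e=(m-e)/2$ elements for one.
\end{proof}

\subsection{Chords}

For points $a,b$ of the unit circle let
$$
[a,b]=\begin{cases}
1&\hbox{if $b=a$ or $b=\bar a$,}\\
|a-b|&\hbox{otherwise.}
\end{cases}
$$
For a configuration $Z$ let $\Delta(Z)$ be the product of $[a,b]$ over all
unordered pairs of its members: that is, the product of the lengths of its
non-vertical chords. Then
\begin{equation}
\label{DDelta}
D(U)=\Delta(Z(U))\qquad\hbox{for all $U\in\pp$.}
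\end{equation}
Indeed, the four chords from $z_j,\bar z_j$ to $z_k,\bar z_k$ have product
$f(u_j-u_k)f(u_j+u_k)$, and for odd $m$ the two chords from $1$ to
$z_j,\bar z_j$ have product $f(u_j)$. None of these is vertical or of length
zero, since by the proof of lemma \ref{list} we may take the $u_j$ to be
distinct points of $I$. The only other pairs are the $z_j,\bar z_j$, which
contribute 1.

\begin{lemm}
\label{chords}
Suppose that $R$ has $r$ real vertices. Then for any two members $a,b$ of $Y$,
$$
\Delta(Y-\{a,b\})=4m^{(m+r)/2}\,\frac{[a,b]}{d(a)\,d(b)},
$$
where
$$
d(a)=\begin{cases}
m&\hbox{if $a\neq\pm1$,}\\
2m&\hbox{if $a=\pm1$ lies in $R$,}\\
4&\hbox{if $a=\pm1$ does not lie in $R$.}
\end{cases}
$$
\end{lemm}

\begin{proof}
We first check that $d(a)$ is the product of $[a,c]$ over the other members $c$
of $Y$. To find this product one strikes out all factors $z-a$ and $z-\bar a$
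from
$$
\prod_{c\in Y}(z-c)=(z^m-\varepsilon)(z^2-1)
$$
and takes the absolute value at $z=a$. If $a\neq\pm1$ the result is
$|ma^{m-1}|\cdot|a^2-1|/|a-\bar a|=m$. If $a=\pm1$ lies in $R$ it is
$|ma^{m-1}|\cdot|2a|=2m$. If $a=\pm1$ does not lie in $R$ it is
$|a^m-\varepsilon|\cdot|2a|=4$.

Every chord has two ends, so
$$
\Delta(Y)^2=\prod_{a\in Y}d(a)=m^{m-r}\,(2m)^{2r}\,4^{2-r}=16\,m^{m+r}.
$$
Deleting $a$ and $b$ divides $\Delta(Y)$ by $d(a)d(b)/[a,b]$.
\end{proof}

\subsection{Computations}

It will be convenient to state the outcome in terms of the polynomial
$$
T(x)=x^g+e(2^{2g}-1)x^{g-1}.
$$

\begin{prop}
\label{sums}
In {\rm (\ref{defN})} the sum over the tensor sets is $\frac12T(m)$, and the
sum over the spinor sets is $\frac12T(e)$.
\end{prop}

\begin{proof}
By (\ref{DDelta}) and the two lemmas,
$$
\frac{4m^n}{D(U)}=m^{n-(m+r)/2}\,\frac{d(a)\,d(b)}{[a,b]},
$$
where $a,b$ are the deleted points. For a tensor set $r=e$ and $b=\bar a$, so
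this is $d(a)^2/m$: namely $4m$ if $a$ is real, and $m$ if not. For a spinor
set $\{a,b\}=\{1,-1\}$, and we get $m^{-1}\cdot 2m\cdot4/2=4$ if $m$ is odd and
$4\cdot4/2=8$ if $m$ is even: in both cases $4e$. The two sums are therefore
$$
2e\,(4m)^{g-1}+\tfrac12(m-e)\,m^{g-1}=\tfrac12T(m),
\qquad
2e\,(4e)^{g-1}=\tfrac12T(e),
$$
as asserted.
\end{proof}

\section{Numerology}
\label{numerology}

\subsection{Prym varieties}

Let $\Xi$ be a symmetric theta divisor on a principally polarised abelian
variety $A$ of dimension $q$. We write $h^0_{\pm}(A,m\Xi)$ for the dimensions
of the spaces of even and odd sections, the section with divisor $m\Xi$ being
even. We need the standard formula
\begin{equation}
\label{abtheta}
h^0_{\pm}(A,m\Xi)=\tfrac12(m^q\pm e^q).
\end{equation}
To recall its proof, translate by a half-period so that $\Xi$ is the divisor of
Riemann's theta function with period matrix $\tau$. Then $H^0(A,m\Xi)$ has the
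basis \cite[chapter II, \S1]{M2}
$$
\theta_c(w)=\sum_{k\in\z^q,\ k\equiv c\ (m)}
\exp\bigl(\pi i\,k^t\tau k/m+2\pi i\,k^tw\bigr),
\qquad c\in(\z/m)^q.
$$
Since $\theta_c(-w)=\theta_{-c}(w)$, the involution permutes this basis and
fixes exactly $e^q$ of its $m^q$ elements. This gives (\ref{abtheta}).

Now let $C$ be a smooth projective complex curve of genus $g$, and $J_2(C)$ the
group of 2-torsion points of its Jacobian. Each of the $2^{2g}-1$ nonzero
$\eta\in J_2(C)$ defines an unramified double cover of $C$. The fibre over
$K_C$ of its norm map has two components $\peta$ and $\peta^-$, on which $h^0$
is respectively even and odd, and each is a translate of a principally
polarised abelian variety of dimension $g-1$ \cite{M1}. The first carries a
canonical theta divisor $\xieta$, symmetric under
$L\mapsto K\otimes L^{-1}$. We transfer it to the second by a translation of
order 2; for even $m$ the line bundle $m\xieta$ on $\peta^-$ is independent of
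this choice. Finally, $(P_0,\Xi_0)$ denotes $J^{g-1}(C)$ with its theta
divisor.

\subsection{Spin numbers versus Prym numbers}

\begin{theo}[Oxbury]
\label{numer}
\leavevmode
\begin{enumerate}
\item For even $m\geq 6$,
$$
N_2^+\pm N_2^-=\sum_{\eta\in J_2(C)}h^0_{\pm}(\peta,m\xieta)
+\sum_{\eta\neq0}h^0_{\pm}(\peta^-,m\xieta).
$$
\item For odd $m\geq 5$,
$$
N_2^-\pm N_2^+=\sum_{\eta\in J_2(C)}h^0_{\pm}(\peta,m\xieta).
$$
\end{enumerate}
\end{theo}

\begin{proof}
Let $\aaa$ be the list of varieties on the right-hand side. It has one member
of dimension $g$ and $e(2^{2g}-1)$ of dimension $g-1$; in other words
$\sum_{A\in\aaa}x^{\dim A}=T(x)$. So by (\ref{abtheta}) the right-hand side
equals $\frac12T(m)\pm\frac12T(e)$. The left-hand side is the tensor sum plus
or minus the spinor sum, and by proposition \ref{sums} it has the same value.
\end{proof}

\subsection{Sections of theta bundles}

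Let $\mm^+(\spin_m)$ be the moduli space of semistable $\spin_m$-bundles on
$C$, and $\mm^-(\spin_m)$ that of semistable special Clifford bundles with a
fixed spinor norm of degree 1. Both carry the theta line bundle $\Theta(\cc^m)$
of the orthogonal representation. In \cite{O2} the interpretation of theorem
\ref{numer} on $\mm^-$ depended on a conjectural twisted Verlinde formula. It
can now be deduced from the following known results.

\begin{itemize}
\item[(a)] For $m\geq5$, $H^0(\mm^{\pm}(\spin_m),\Theta(\cc^m))$ is the space
of level 2 conformal blocks for $\mathfrak{so}_m$ on $C$ with one marked point,
labelled by the trivial representation for $\mm^+$ (\cite{F}, \cite{KNR},
\cite{LS}) and by $V_{2\omega_1}=S^2\cc^m/\cc$ for $\mm^-$
(\cite[theorem 1.1]{MW}). The last reference concerns the moduli stack. By
\cite[\S1.3]{MW} the regularly stable locus has the same sections, and hence so
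does the semistable locus, which lies between the two.

\item[(b)] The space of such blocks with label $V$ has dimension
$$
\sum_{U\in\pp}\mathrm{Tr}_V(t_U)\Bigl(\frac{4m^n}{D(U)}\Bigr)^{g-1},
$$
where $t_U=\exp(2\pi iU/m)$ lies in the maximal torus and has eigenvalues
$Z(U)$ on $\cc^m$ (\cite[corollary 9.8]{B1}).
\end{itemize}

\begin{cor}
For $m\geq 5$, with $\aaa$ as above,
$$
h^0(\mm^{\pm}(\spin_m),\Theta(\cc^m))=\sum_{A\in\aaa}h^0_{\pm}(A,m\Xi).
$$
\end{cor}

\begin{proof}
For $\mm^+$ this follows at once from (a), (b) and the theorem. For $\mm^-$ we
must check that the trace of $t_U$ on $S^2\cc^m/\cc$ is $1$ for tensor sets and
$-1$ for spinor sets. The trace is $\frac12(p_1^2+p_2)-1$, where $p_1,p_2$ are
the first two power sums of $Z(U)$. Both power sums vanish for the polygon $R$,
which settles the spinor case. For $R+\{1,-1\}-\{a,\bar a\}$ they are
$p_1=-a-\bar a$ and $p_2=2-a^2-\bar a^2$, so that $p_1^2+p_2=4$.
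\end{proof}

\end{document}
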